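\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title{Fractal but not Wada: basin boundaries in the restricted six-body problem with square configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work concerns the Newton--Raphson basins of the libration points in the restricted six-body problem with square configuration. Kumar, Idrisi and Ullah concluded from simulations that the basin boundaries are fractal and have the Wada property for all values of the mass parameter. We decide both questions analytically for every $0<\mu<1/4$. The first conclusion holds in a stronger form: the points at which at least eight basins meet form a set of Hausdorff dimension greater than one. The second is false: the boundary contains an analytic arc with a neighbourhood that meets exactly two basins. The basins are therefore partially Wada, and never Wada. No numerical simulation is used.
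\end{abstract}

\noindent\textbf{Keywords:} restricted six-body problem (R6BP), Newton--Raphson basin of attraction (N-R BoA), fractal basin boundary, Wada basin, focal point.

\section{Introduction}

In celestial mechanics, restricted problems describe a test particle moving near a rigidly rotating group of masses. One classical group is a regular polygon with a central body \cite{Kalv}. Its square case, the R6BP, was studied by Idrisi and Ullah \cite{IU}. Libration points on the symmetry lines of such rings are obtained analytically in \cite{ACLPR}.

In practice, libration points are located with the Newton--Raphson (N-R) scheme. Its basins have been plotted for many models (see \cite{Suraj,ZS} and their references). Their boundaries are usually assessed with the basin entropy \cite{Daza16} and with numerical tests \cite{Daza15,Daza18} for the Wada property \cite{KY}. For the R6BP this was done by Kumar, Idrisi and Ullah \cite{KIU}, whose paper is the closest earlier work. They inferred fractal boundaries from the entropy on a finite grid. From successive magnifications, they inferred that all the basins share one boundary, for every $\mu$.

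For Newton's method applied to a complex polynomial, a common boundary is a theorem, since every basin is bounded by the Julia set \cite{Milnor}. The N-R map of the R6BP is not holomorphic, and for real planar Newton maps much less is known \cite{DeLeo}. We know of no earlier proof or disproof of either inference in \cite{KIU}.

We prove the following for every $\mu\in(0,1/4)$.
\begin{itemize}
\item The points lying on the boundaries of at least eight basins form a set of Hausdorff dimension greater than one (Theorem~\ref{thm:fractal}).
\item Some boundary points lie on the boundaries of exactly two basins, so the Wada property fails (Theorem~\ref{thm:wada}).
\end{itemize}
Both proofs use points where the N-R formula takes the form $0/0$. These are focal points in the sense of Bischi, Gardini and Mira \cite{BGM}, whose idea of opening such a point into a curve we follow. For the dimension, we construct a Cantor set that meets every curve of a nearly parallel family. This mechanism is borrowed from the blenders of Bonatti and D\'iaz \cite{BD}.

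The paper is arranged as follows. Section 2 describes the configuration and estimates the potential on its lines of symmetry. Section 3 defines the basins and describes the N-R map near its singularities. Section 4 proves the fractality of the boundary and the failure of the Wada property. Section 5 contains concluding remarks.

\section{Configuration of the restricted six-body problem}

Four primaries of mass $\mu$ occupy $P_1=(1,0)$, $P_2=(0,1)$, $P_3=(-1,0)$ and $P_4=(0,-1)$. A fifth, of mass $1-4\mu$, occupies $P_0=(0,0)$. Throughout, $\mu\in(0,1/4)$ is arbitrary and fixed.

\subsection{Equations of motion}

In the synodic frame, with $z=(x,y)$, the test particle obeys \cite{IU,KIU}
\[
\ddot x-2n\dot y=\Omega_x,\qquad \ddot y+2n\dot x=\Omega_y,\qquad
\Omega=\frac{n^2}{2}|z|^2+\frac{1-4\mu}{|z|}+\sum_{i=1}^4\frac{\mu}{|z-P_i|}.
\]
Here $n^2=1-4\mu+c_0\mu$ and $c_0=(1+2\sqrt2)/4=0.9571\ldots$. The libration points are the critical points of $\Omega$. Dividing by $\mu$ changes neither them nor the N-R scheme, so we work with
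\[
U=\frac{\omega}{2}|z|^2+\frac{\beta}{|z|}+V,\qquad
V=\sum_{i=1}^4\frac1{|z-P_i|},\qquad
\beta=\frac{1-4\mu}{\mu}>0,\qquad \omega=\beta+c_0 .
\]
A \emph{symmetry} means one of the eight symmetries of the square.

\subsection{Potential function on the lines of symmetry}

For a line of symmetry, take Cartesian coordinates $(s,t)$ centred at $P_0$ in which the line is $t=0$. Then $U$ is even in $t$. We put
\[
g(s)=U_s(s,0),\qquad b(s)=U_{tt}(s,0).
\]

\begin{lemma}\label{lem:axis}
On the positive $x$-axis, where $(s,t)=(x,y)$, the following hold.
\begin{enumerate}
\item[(a)] We have $g'>0$, and $g$ has one zero $a\in(0,1)$ and one zero $a'\in(1,\infty)$. The function $g''$ is increasing on $(0,1)$ and negative on $(1,\infty)$.
\item[(b)] We have $b<g/x$.
\item[(c)] Either $b<0$ on $(0,1)$, or $g''<0$ on $(0,a]$.
\item[(d)] The function $b$ has exactly one zero $x_F$ in $(1,\infty)$. There $b'>0$ and $g>0$.
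\end{enumerate}
\end{lemma}

\begin{proof}
Write $V(x)=V(x,0)=|1-x|^{-1}+(1+x)^{-1}+2(1+x^2)^{-1/2}$, so that $g=\omega x-\beta x^{-2}+V'$. On $(0,1)$,
\begin{equation}\label{eq:series}
V(x)=2\sum_{j\ge0}\Bigl(1+(-1)^j4^{-j}\tbinom{2j}{j}\Bigr)x^{2j}=4+x^2+\tfrac{11}{4}x^4+\cdots,
\end{equation}
and all the coefficients are positive.

(a) On $(0,1)$ the monotonicity statements follow from \eqref{eq:series}. For $x>1$ we have
\begin{align*}
V''&=2(x-1)^{-3}+2(x+1)^{-3}+2(2x^2-1)(1+x^2)^{-5/2}>0,\\
V'''&=-6(x-1)^{-4}-6(x+1)^{-4}+6x(3-2x^2)(1+x^2)^{-7/2}<0 .
\end{align*}
Indeed, the last term is less than $6$, and it is negative for $x\ge2$. On each of the two intervals $g$ runs from $-\infty$ to $+\infty$.

(b) We have
\begin{equation}\label{eq:b}
b=\beta(1-x^{-3})+c_0-|1-x|^{-3}-(1+x)^{-3}+2(2-x^2)(1+x^2)^{-5/2},
\end{equation}
and hence
\[
\frac gx-b=\frac{|1-x|^{-3}-(1+x)^{-3}}{x}-\frac{6}{(1+x^2)^{5/2}} .
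\]
For $x<1$ the first fraction is $(6+2x^2)(1-x^2)^{-3}>6$. For $x>1$ it is $(6x^2+2)x^{-1}(x^2-1)^{-3}>6x^{-5}$. Both bounds exceed the second fraction.

(c) By (b), $b<0$ on $(0,a]$. On $[2/5,1)$, \eqref{eq:b} gives $b<c_0-(5/3)^3-(5/7)^3+3.68<0$. So the first alternative holds if $a\ge2/5$.

Let $a<2/5$. The equation $g(a)=0$ gives $\beta>a^2V'(a)$, so $ag''(a)<aV'''(a)-6V'(a)/a$. By \eqref{eq:series}, the right side is a power series in $a$ whose only negative coefficient is the constant term. It is therefore at most its value at $2/5$. That value is negative, because at $x=2/5$
\[
xV'''<\tfrac25\bigl(6(5/3)^4+7.2\bigr)<21.5,\qquad 6V'/x>6\bigl(2+11\cdot0.16\bigr)>22.5 .
\]
Since $g''$ increases, $g''<0$ on $(0,a]$.

(d) On $(1,\infty)$, $b$ runs from $-\infty$ to $\omega$, and
\[
b'=3\beta x^{-4}+3(x-1)^{-4}+3(x+1)^{-4}+6x(x^2-4)(1+x^2)^{-7/2}.
\]
The last term is negative only for $x<2$. There it exceeds $-2$, while $3(x-1)^{-4}>3$. Thus $b'>0$. Finally, $g(x_F)>0$ by (b).
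\end{proof}

Next let $t=0$ be a diagonal. The outer primaries are then at $(\pm c,\pm c)$, where $c=1/\sqrt2$. For $s>0$ put
\begin{gather*}
u=\bigl((s-c)^2+c^2\bigr)^{-1/2},\qquad v=\bigl((s+c)^2+c^2\bigr)^{-1/2},\\
S=3(u^5+v^5),\qquad \Lambda=2(u^3+v^3),\qquad M=3\omega+S,\\
k=g/s,\qquad w=b-k,\qquad E=s^2(1+s^4)^{-9/4},\qquad \D=s\,\frac{d}{ds}.
\end{gather*}
On the diagonal, $V_{tt}=S-\Lambda$, $V_{ss}+V_{tt}=\Lambda$ and $V_s=-s\Lambda+\sqrt2(u^3-v^3)$. Consequently
\begin{equation}\label{eq:diag}
b=\omega-\beta s^{-3}+S-\Lambda,\qquad g'=M-2b,\qquad w=S-\frac{\sqrt2}{s}(u^3-v^3).
\end{equation}
Now $b\to-\infty$ as $s\to0$. At $s=1$ we have $u^2>1.7$ and $v<1$, so $b(1)=c_0+S-\Lambda>0$. Hence $b$ has a first zero $s_0\in(0,1)$.

\begin{lemma}\label{lem:diag}
On the diagonal the following hold.
\begin{enumerate}
\item[(a)] We have $w>0$ for all $s>0$. On $(0,1]$ the ratio $w/E$ is increasing, $w\le\frac34S<15$, and
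\begin{equation}\label{eq:Dw}
-\frac52\le\frac{\D w}{w}\le2+\frac{s^2-9s^4}{1+s^4}<2.03 .
\end{equation}
\item[(b)] On $(0,s_0]$ we have $g<0$, $g'>0$, $g''<0$, $b'>0$ and $gg''\le(\D k)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $T=u/v+v/u$. We have
\[
uv=(1+s^4)^{-1/2},\qquad T^2=4+\frac{8s^2}{1+s^4},\qquad \frac{\sqrt2}{s}=\frac{4u^2v^2}{u^2-v^2}.
\]
Substitution gives
\[
S=\frac{3(uv)^{5/2}(T^3+T^2-3T-2)}{\sqrt{T+2}},\qquad
w=\frac{(uv)^{5/2}(T-2)(3T^2+9T+5)}{\sqrt{T+2}}=8E\,\Gamma(T),
\]
where $\Gamma(T)=(3T^2+9T+5)(T+2)^{-3/2}$. In particular $w>0$.

On $(0,1]$, $T$ increases from $2$ to $2\sqrt2$. The inequality $4w\le3S$ reads $3T^3+3T^2-25T-22\le0$. This cubic is convex there and negative at both ends. Also $S\le3(4\sqrt2+1)<20$. The remaining claims follow from $\D E/E=2-9s^4/(1+s^4)$ and
\[
0<\frac{T\Gamma'}{\Gamma}=\frac{3T^3+15T^2+21T}{2(3T^3+15T^2+23T+10)}<\frac12,\qquad
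0\le\frac{\D T}{T}=\frac{2s^2(1-s^2)}{(1+s^2)(1+s^4)}\le\frac{2s^2}{1+s^4}.
\]

(b) On $(0,s_0]$ we have $b\le0$. Therefore $k<0$, $g<0$ and
\begin{equation}\label{eq:Dk}
|k|=|b|+w,\qquad g'=M+2|b|>0,\qquad \D k=g'-k=M+3|b|+w .
\end{equation}
By (a), $\D b=\D k+\D w\ge3\omega+\frac73w-\frac52w>3c_0-\frac52>0$.

Using \eqref{eq:diag} in $-sg''=6\beta s^{-3}-sV_{sss}$, we find
\[
-sg''=6|b|+X,\qquad X=6\omega+4S+J,\qquad J=2S-6\Lambda-sV_{sss}.
\]
Differentiation gives $J=j(c-s)+j(c+s)$, where
\[
j(\eta)=\eta\,(9c-15\eta-12c\eta^2)\,(\eta^2+\tfrac12)^{-7/2}.
\]
We claim that $0<X\le4M$. We use the fact that $12c\eta^3(\eta^2+\frac12)^{-7/2}$ decreases for $\eta\ge c$. It equals $3$ at $\eta=c$ and exceeds $0.97$ at $\eta=2c$.

For the lower bound, $4S+J$ is the sum of
\[
(6+9c\eta-3\eta^2-12c\eta^3)(\eta^2+\tfrac12)^{-7/2}
\]
over $\eta=c\mp s$. The term with $\eta=c-s\in[-0.3,c]$ is positive. The other term is at least $-3$, since $9c\eta\ge3\eta^2$ there. So $X\ge6\omega-3>0$.

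The upper bound means $J\le6\omega$. If $s\ge c$, both terms of $J$ are nonpositive. If $s<c$, then $j(c+s)<-0.97$. For $\eta=c-s$ we have
\[
(\eta^2+\tfrac12)^{-7/2}\le\frac{8\sqrt2}{1+7\eta^2},\qquad \eta(9c-15\eta)\le0.54(1+7\eta^2).
\]
The second inequality holds because $18.78\eta^2-9c\eta+0.54$ has negative discriminant. Thus $j(c-s)<6.12$, and $J<5.15<6c_0$. The claim is proved.

It follows that $g''<0$ and
\[
gg''=(|b|+w)(6|b|+X)\le6b^2+(6w+4M)|b|+4wM\le(3|b|+w+M)^2=(\D k)^2 .\qedhere
\]
\end{proof}

\section{N-R BoA and singularities of the N-R map}

\subsection{N-R BoA}

Let $H$ be the Hessian matrix of $U$. One step of the scheme is the map
\[
N(z)=z-H(z)^{-1}\nabla U(z),
\]
defined away from the primaries and from the set $\det H=0$. It commutes with all symmetries.

The basin $B(L)$ of a libration point $L$ consists of the points whose iterates are all defined and converge to $L$. Different basins are disjoint. If $\det H(L)\ne0$, then $B(L)$ is open and contains $L$.

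A \emph{Wada point} lies on the boundaries of at least three basins. The basins have the \emph{Wada property} if every point on the boundary of a basin is a Wada point. This is weaker than the common boundary asserted in \cite{KIU}. The basins are \emph{partially Wada} if some boundary points are Wada points and others are not \cite{Daza15}.

On a line of symmetry, wherever $g'b\ne0$,
\begin{equation}\label{eq:line}
N(s,0)=(\nu(s),0),\qquad \nu=s-\frac g{g'},\qquad
DN(s,0)=\operatorname{diag}\Bigl(\frac{gg''}{g'^2},\ \frac{b'g}{bg'}\Bigr).
\end{equation}

\subsection{The central primary and infinity}

Let $(r,\theta)$ be polar coordinates, and put $\rho=1/r$ and $K=3(\beta+4)/\omega$.

\begin{lemma}\label{lem:polar}
Near $P_0$ there are coordinates $\sigma=r(1+O(r^3))$, $\vartheta=\theta+O(r^3)$, analytic in $(r,\theta)$ up to $r=0$, in which
\[
N(\sigma,\vartheta)=(\tfrac32\sigma,\vartheta).
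\]
The symmetries act on them as on polar coordinates. For large $r$, the point $N(z)$ has coordinates
\begin{equation}\label{eq:far}
\sigma=K\rho^2(1+O(\rho^2)),\qquad \vartheta=\theta+O(\rho^2),
\end{equation}
which are analytic in $(\rho,\theta)$ up to $\rho=0$.
\end{lemma}

\begin{proof}
Write $N=H^{-1}(Hz-\nabla U)$ and $\hat z=z/r$. Near $P_0$, the function $U-\beta/r$ is analytic and has zero gradient at $P_0$. So
\[
r^3H=\beta(3\hat z\hat z^{T}-I)+O(r^3),\qquad r^2(Hz-\nabla U)=3\beta\hat z+O(r^3).
\]
Hence $N(r,\theta)=\bigl(r(\frac32+O(r^3)),\,\theta+O(r^3)\bigr)$, analytically in $(r,\theta)$.

We apply Koenigs' classical argument (see \cite{Milnor}). The local inverse of $N$ has the same form, with $\frac23$ in place of $\frac32$. It extends holomorphically to small complex $r$ and a thin strip in $\theta$. Its iterates $(r_i,\theta_i)$ satisfy $|r_i|\le0.7^i|r|$. Therefore $\sigma=\lim(3/2)^ir_i$ and $\vartheta=\lim\theta_i$ exist uniformly, and they have the stated properties.

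Near infinity, $U=\omega r^2/2+(\beta+4)\rho+O(\rho^3)$, because the centre of mass is $P_0$. Thus $H=\omega I+O(\rho^3)$ and $Hz-\nabla U=3(\beta+4)\rho^2\hat z+O(\rho^4)$. This gives \eqref{eq:far}.
\end{proof}

By \eqref{eq:far}, $N$ maps the exterior of a large disc diffeomorphically onto a punctured neighbourhood of $P_0$.

\subsection{Focal points}

A point $F=(s_F,0)$ on a line of symmetry is called a \emph{focal point} if $b=0$ and $b'gg'\ne0$ there.

\begin{lemma}\label{lem:focal}
Near a focal point there is an analytic function
\[
\zeta=\frac{g'}{g}(s-s_F)+O\bigl((s-s_F)^2+t^2\bigr)
\]
whose zero set is $\det H=0$, with the following property. For $t\ne0$ put $\xi=\zeta/t$. If $\xi\neq0$ is bounded and $t$ is small, then
\begin{equation}\label{eq:focal}
N=\frac1\xi\,(\psi,1),\qquad
\psi=\nu\,\xi-\frac{b'-\nu'g\,\xi^2}{g'}\,t+O(t^2).
\end{equation}
The function $\psi$ is analytic in $(t,\xi)$, also at $t=0$ and at $\xi=0$. All coefficients are evaluated at $s_F$.
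\end{lemma}

\begin{proof}
Write $N=(N_1,N_2)$ and $\Delta=\det H$. The function $\Delta N_2=t\Delta-U_{ss}U_t+U_{st}U_s$ is analytic and odd in $t$. So it equals $t\alpha$, with $\alpha$ analytic and $\alpha(F)=b'g\ne0$. Also
\[
\Delta=g'b'(s-s_F)+O\bigl((s-s_F)^2+t^2\bigr).
\]
Put $\zeta=\Delta/\alpha$. Then $N_2=1/\xi$. Since $(\zeta,t)$ are coordinates near $F$, the quantity $s=s_F+(g/g')t\xi+O(t^2)$ is analytic in $(t,\xi)$.

The first row of $H(N-z)=-\nabla U$ gives
\[
\psi=\xi N_1=\xi\Bigl(s-\frac{U_s}{U_{ss}}+t\,\frac{U_{st}}{U_{ss}}\Bigr)-\frac{U_{st}}{U_{ss}} .
\]
Now insert $s-U_s/U_{ss}=\nu(s)+O(t^2)$ and $U_{st}=b't+O(t^2)$.
\end{proof}

\section{N-R BoA and existence of fractal}

\subsection{Case of the coordinate axes}

For $j=1,\dots,4$, let $L_j=aP_j$ and $L_j'=a'P_j$. These are the inner and outer libration points on the half-axis through $P_j$. They are nondegenerate by Lemma~\ref{lem:axis}(a),(b), so their basins are open.

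\begin{lemma}\label{lem:axisdyn}
The segment $(0,a]$ of the $x$-axis lies in $B(L_1)$. All but countably many points of the positive $x$-axis lie in $B(L_1)\cup B(L_1')$.
\end{lemma}

\begin{proof}
On $(0,1)$ write $g=f-\beta x^{-2}$, where $f=\omega x+V'$ is an odd series with positive coefficients. Then
\begin{align*}
xg'-g&=3\beta x^{-2}+xf'-f>0,\\
g+(1-x)g'&=f+(1-x)f'-\beta(3x-2)x^{-3}\ge\omega-\beta>0 .
\end{align*}
These inequalities say that $\nu$ maps $(0,1)$ into itself.

Since $g''$ increases, $g$ is concave on $(0,a]$ or convex on $[a,1)$. On such an interval, the iterates of $\nu$ stay in the interval and converge monotonically to $a$. From the other side of $a$, they either converge monotonically to $a$ or jump into that interval. So every $\nu$-orbit in $(0,1)$ tends to $a$.

Under either alternative of Lemma~\ref{lem:axis}(c), an orbit that starts in $(0,a]$ stays where $b<0$. By \eqref{eq:line} it is an orbit of $N$. This proves the first claim.

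On $(1,\infty)$, $g$ is increasing and concave, and $xg'-g=3\beta x^{-2}+xV''-V'>0$. So orbits in $(1,a']$ increase to $a'$, and $\nu$ maps $(a',\infty)$ into $(0,a')$. The only exceptional points are thus those whose orbit meets $x=1$ or a zero of $b$. They are countable, because $\nu$ and $b$ are analytic and nonconstant on both intervals.
\end{proof}

\subsection{Case of the diagonals}

In this subsection and the next, $t=0$ is a diagonal. Along it $g$ runs from $-\infty$ to $+\infty$, so $g$ has a smallest positive zero $d$. Let $Q_1=(d,0)$, and let $Q_2,Q_3,Q_4$ be its successive rotations by a right angle. These libration points may be degenerate.

\begin{lemma}\label{lem:Q}
The interior of $B(Q_1)$ contains points $(s,0)$ with $s>0$ arbitrarily small.
\end{lemma}

\begin{proof}
We first show that the interior contains a segment $(d-\eta,d)\times\{0\}$. We have $b(d)=w(d)>0$, so this is clear if $d$ is a simple zero of $g$.

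Suppose that $d$ has multiplicity $q\ge2$. As is usual at a singular root \cite{Reddien}, we use a narrow region, here $-\eta<p<0$, $|t|<|p|^q$, with $p=s-d$. In it,
\[
N_1-s=-\frac{g+O(t^2)}{g'+O(t^2)}=-\frac pq\,(1+O(p)),\qquad N_2=O(|t||p|).
\]
For small $\eta$ the region is therefore invariant and is attracted to $Q_1$.

Let $\bar s$ be the first zero of $gg'$. On $(0,\bar s)$ the map $\nu$ is continuous, $\nu(s)>s$, and $\nu(0^+)=0$. As $s\uparrow\bar s$, either $\bar s=d$ or $\nu(s)\to+\infty$. So each point of $(0,d)$ has a smaller preimage in $(0,\bar s)$. The resulting backward orbit tends to $0$, since $\nu$ has no fixed point in $(0,\bar s)$.

Start it at a point of $(d-\eta,d)$ that is not a forward image of a zero of $b$. Then $N$ is defined and continuous along this backward orbit. All its points therefore lie in the interior of $B(Q_1)$.
\end{proof}

By Lemma~\ref{lem:diag}(b), $F=(s_0,0)$ is a focal point. On $(0,s_0]$ we have $\nu'>0$ and $\nu(s)>s$. So there is a backward orbit $s_0>s_1>s_2>\cdots\to0$ with $\nu(s_j)=s_{j-1}$, and $DN$ is invertible at each $(s_j,0)$ with $j\ge1$.

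Since $\nu=s\,\D k/g'$, equation \eqref{eq:line} shows that at $(s,0)$ the map $N$ multiplies the polar angle, to first order, by
\[
m(s)=\frac{|k|}{|b|}\,\frac{\D b}{\D k}>0 .
\]
By Lemma~\ref{lem:polar}, $m(s)=1+O(s^3)$. We may thus define positive numbers
\[
C=\prod_{j\ge1}m(s_j),\qquad \kappa=\frac{s_0b'(s_0)}{g'(s_0)},\qquad A=\kappa C .
\]
The number $A$ will be the factor by which the distance from the diagonal is magnified in one return to $F$.

\begin{lemma}\label{lem:A}
For every $\mu$ we have $A<9.5$.
\end{lemma}

\begin{proof}
Regard $|k|$ as a function of $\rho=1/s$. Its first two derivatives are $s\,\D k$ and $-s^3g''$. So the inequality $gg''\le(\D k)^2$ says that $\log|k|$ is concave in $\rho$ for $s\le s_0$. Moreover,
\[
\frac1{\nu(s)}=\rho-\frac{|k|}{d|k|/d\rho}.
\]
Concavity therefore gives $|k(s_{j-1})|\le e^{-1}|k(s_j)|$. Since $|k(s_0)|=w(s_0)$,
\begin{equation}\label{eq:Z}
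Z_j:=\frac{w(s_j)}{|k(s_j)|}\le e^{-j}\,\frac{w(s_j)}{w(s_0)} .
\end{equation}
By \eqref{eq:Dk}, $\D k=3|k|+M-2w\ge3|k|-w$. With \eqref{eq:Dw} and $\D b=\D k+\D w$, this yields
\begin{equation}\label{eq:m}
m(s_j)\le\frac1{1-Z_j}\Bigl(1+\frac{2.03\,Z_j}{3-Z_j}\Bigr).
\end{equation}
The right side is at most $\exp(2Z_j)$ when $Z_j\le0.2$. At $s_0$, Lemma~\ref{lem:diag} gives
\begin{equation}\label{eq:kappa}
\kappa=1+\frac{w+\D w}{M},\qquad \frac wM\le\frac{15}{3\omega+20}.
\end{equation}
The function $E$ increases until $s^4=2/7$ and then decreases. Note also that $\sum_{j\ge2}e^{-j}<0.2142$.

\emph{Case $s_0\le c$.} Here $w$ increases on $(0,s_0]$, so $Z_j\le e^{-j}$. By \eqref{eq:m}, $m(s_1)<2.04$ and $C<2.04\,e^{0.4284}<3.15$. Since $3\omega>2.87$, \eqref{eq:kappa} gives $\kappa<1+3.03\cdot15/22.87<3$. Hence $A<9.45$.

\emph{Case $s_0>c$.} Here $b(c)<0$, which means $(2\sqrt2-1)\beta>c_0+(S-\Lambda)(c)>12$. So $\omega>7.5$. By \eqref{eq:Dw}, $\D w\le0.6w$ at $s_0$. Thus $\kappa<1+1.6\cdot15/42.5<1.57$. Since $w/E$ increases,
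\[
\frac{w(s_j)}{w(s_0)}\le\frac{E(s_j)}{E(s_0)}\le\frac{\max E}{E(1)}=(2/7)^{1/2}(14/9)^{9/4}<1.45 .
\]
So $Z_1<0.534$, and $Z_j\le1.45e^{-j}<0.2$ for $j\ge2$. Then $m(s_1)<3.1$ and $C<3.1\,e^{0.622}<5.8$. Hence $A<9.2$.
\end{proof}

\subsection{Existence of fractal basin boundary}

An orbit that passes close to $F$ can be thrown far out along the other diagonal. It then lands near $P_0$ and moves outwards to a symmetric copy of $F$. We now describe this return.

Fix $j_0$ so large that $(s_{j_0},0)$ lies well inside the chart of Lemma~\ref{lem:polar}. Measure $\vartheta$ from the positive $s$-axis, and let $(\sigma_*,0)$ be the coordinates of this point. Let $\Phi(\sigma,\vartheta)$ be the image under $N^{j_0}$ of the point with coordinates $(\sigma,\vartheta)$. Near $(\sigma_*,0)$ the map $\Phi$ is analytic, and its second component is odd in $\vartheta$. Also
\begin{equation}\label{eq:Phi}
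\Phi(\sigma_*,0)=F,\qquad D\Phi(\sigma_*,0)=\operatorname{diag}(c_1,\,s_0C),\qquad c_1>0 .
\end{equation}
Indeed, along the diagonal $\partial\theta/\partial\vartheta$ tends to $1$ at $P_0$ and is multiplied by $m$ at each step.

Put
\[
h=\nu(s_0),\qquad \lambda=\sqrt{2/3},\qquad \mathcal G=\{\pm\lambda^j:j\in\mathbb Z\},\qquad
\eps=s_0Ch\sqrt{\sigma_*/K}\,\lambda^{\ell},
\]
where $\ell$ is a large integer. An \emph{$\eps$-curve of height $Y$} is a $C^1$ graph
\[
t=\varphi(s),\qquad |s-s_0|\le\eps^{3/4},\qquad |\varphi'|\le\eps^{1/2},\qquad \varphi(s_0)=\eps Y .
\]
We also introduce eight closed sets,
\begin{equation}\label{eq:eight}
\overline{B(Q_j)},\qquad \overline{B(L_j)\cup B(L_j')},\qquad j=1,\dots,4 .
\end{equation}
The symmetries permute them. If $N$ is a local diffeomorphism at $z$ and $N(z)$ lies in one of them, then $z$ lies in the same one. By Lemma~\ref{lem:axisdyn}, $\overline{B(L_j)\cup B(L_j')}$ contains the half-axis through $P_j$.

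\begin{lemma}\label{lem:return}
Fix $R>1$ and $G\in\mathcal G$. For large $\ell$, every $\eps$-curve $\gamma$ of height $Y$, with $1/R\le|Y|\le R$, has the following properties.
\begin{enumerate}
\item[(a)] There are a subarc $\gamma_G$, an integer $i$ and a rotation $\tau$ such that $\tau N^i$ maps $\gamma_G$ onto an $\eps$-curve of height $AY-G+O(\eps^{1/4})$. The rotation is by $-\pi/2$ if $G>0$ and by $\pi/2$ if $G<0$.
\item[(b)] The map $N^i$ is a local diffeomorphism at each point of $\gamma_G$. It induces a map of $s$-coordinates whose derivative has modulus $\asymp\eps^{-2}$. For two different fixed values of $G$, the $s$-distance between the subarcs is $\asymp\eps^2$.
\item[(c)] The curve $\gamma$ meets $B(Q_2)$ and $B(Q_4)$. It also meets $\overline{B(L_j)\cup B(L_j')}$ for both coordinate half-axes adjacent to the positive $s$-axis.
\end{enumerate}
The implied constants are independent of $\ell$ and $\gamma$.
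\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:focal} at $F$. Along $\gamma$,
\[
t=\eps Y+O(\eps^{5/4}),\qquad \frac{d\xi}{ds}=\frac{g'(s_0)/g(s_0)+O(\eps^{1/4})}{t},
\]
and $\xi=O(\eps)$ at $s=s_0$. So $\xi$ is a parameter on $\gamma$, its range contains any prescribed bounded interval, and $dt/d\xi=O(\eps^{3/2})$.

At $s_0$ we have $b'>0$, $\nu'>0$ and $g<0$. Hence $\partial\psi/\partial t\ne0$ in \eqref{eq:focal}. Thus $N$ is a local diffeomorphism at the points of $\gamma$ where $\xi$ is bounded and nonzero.

Consider points with $|\xi|\asymp\eps$, and let $\tau(s,t)=\operatorname{sign}(\xi)\,(t,-s)$. Then $\tau N=(1,-\psi)/|\xi|$. By \eqref{eq:far} and \eqref{eq:focal}, the image under $\tau N^2$ has coordinates
\begin{equation}\label{eq:land}
\sigma=K\xi^2\bigl(1+O(t^2+\xi^2)\bigr),\qquad
\vartheta=\frac{b'(s_0)}{g'(s_0)}\,t-h\xi+O(t^2+\xi^2).
\end{equation}
These are analytic in $(t,\xi)$ near $(0,0)$, so the expansions may be differentiated.

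(a), (b) Let $G=\pm\lambda^j$ and $\xi_G=\eps G/(s_0Ch)$. The choice of $\eps$ gives $(3/2)^{\ell+j}K\xi_G^2=\sigma_*$. Restrict to the part of $\gamma$ where $|\xi/\xi_G-1|\le\eps^{1/2}$, and take $i=2+\ell+j+j_0$. There
\[
(\tilde s,\tilde t):=\tau N^i=\Phi(\tilde\sigma,\vartheta),\qquad
\tilde\sigma=\sigma_*(\xi/\xi_G)^2\bigl(1+O(\eps^2)\bigr).
\]
Each factor of this composition is a local diffeomorphism. We have
\[
|d\tilde\sigma/d\xi|\asymp\eps^{-1},\qquad \vartheta=O(\eps),\qquad d\vartheta/d\xi=O(1).
\]
By \eqref{eq:Phi}, $|d\tilde s/d\xi|\asymp\eps^{-1}$, and $\tilde s-s_0$ covers an interval about $0$ of radius $\asymp\eps^{1/2}$. The second component of $\Phi$ is odd in $\vartheta$, so its $\sigma$-derivative is $O(\eps)$. Hence $d\tilde t/d\xi=O(1)$, and the image is a graph of slope $O(\eps)$. Finally,
\[
\tilde t=s_0C\vartheta\,\bigl(1+O(\eps^{1/2})\bigr)=\eps(AY-G)+O(\eps^{5/4}).
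\]
Let $\gamma_G$ be the part on which $|\tilde s-s_0|\le\eps^{3/4}$. This proves (a). The estimates in (b) follow from $|d\xi/ds|\asymp\eps^{-1}$.

(c) By Lemma~\ref{lem:Q}, some point well inside the chart, with coordinates $(\sigma_\dagger,0)$, is interior to $B(Q_1)$. Choose an integer $p$ such that $\sqrt{\sigma_\dagger/K}\,\lambda^p\in[\lambda\eps,\eps]$. Take the two points of $\gamma$ with $\xi=\pm\sqrt{\sigma_\dagger/K}\,\lambda^p$. By \eqref{eq:land}, their images under $\tau N^{p+2}$ have coordinates $(\sigma_\dagger+O(\eps^2),O(\eps))$, and so lie in $B(Q_1)$. One of the two points is therefore in $B(Q_2)$ and the other is in $B(Q_4)$.

For bounded $\xi$ we have $\psi=h\xi+O(\eps)$. So $\psi$ takes the values $\pm1$ at points with $\xi$ near $\pm1/h$. There $N=(1,\pm1)/|\xi|$, which lies on the corresponding coordinate half-axis, and $N$ is a local diffeomorphism.
\end{proof}

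The returns thus act on heights, up to a small error, by $Y\mapsto AY-G$. A \emph{word} $(G_1,\dots,G_p)$ in $\mathcal G$ takes $Y_0$ to $Y_p$ by the rule $Y_i=AY_{i-1}-G_i$. It is \emph{admissible} for $Y_0$ if no $Y_i$ vanishes.

\begin{lemma}\label{lem:words}
For each $Y_0\ne0$ there are two admissible words that differ only in their last letter and take $Y_0$ into $(1/2,1)$.
\end{lemma}

\begin{proof}
Let $Y\ne0$, and let $G$ be an element of $\mathcal G$ nearest to $AY$. Then
\[
|AY-G|\le\frac{1-\lambda}{1+\lambda}\,A|Y|=\frac{A}{5+2\sqrt6}\,|Y|\le0.96\,|Y|,
\]
by Lemma~\ref{lem:A}. Start from any $Y_1$ with $0<|Y_1|\le A|Y_0|+1$, and take such steps until the modulus is first below $1/100$. The number of steps is bounded and the letters lie in a finite set, both independently of $Y_1$. So the process ends at exactly $0$ for only finitely many $Y_1$.

Choose $j\ge0$ such that $Y_1=AY_0-\lambda^j$ is nonzero and is not one of these values. This gives an admissible word ending at some $Y$ with $0<|Y|<1/100$. Append either $-\lambda$ or $-\lambda^2$. Both $AY+\lambda$ and $AY+\lambda^2$ lie in $(1/2,1)$.
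\end{proof}

\begin{theorem}\label{thm:fractal}
Let $0<\mu<1/4$, and let $\mathcal W$ be the set of points that lie on the boundaries of at least eight basins. Then $\dim_H\mathcal W>1$. The same holds for the part of $\mathcal W$ in any neighbourhood of $P_0$, and for its part outside any disc.
\end{theorem}

\begin{proof}
Let $\mathcal W_0$ be the intersection of the eight sets \eqref{eq:eight}. A point of $\mathcal W_0$ lies in the closures of at least eight basins. Since basins are disjoint, it is interior to none of them. Thus $\mathcal W_0\subset\mathcal W$.

Call an $\eps$-curve \emph{good} if its height lies in $[1/2,1]$. We take $\ell$ large enough for Steps 1 and 2.

\emph{Step 1: a good curve meets all eight sets.} By Lemma~\ref{lem:return}(c), it meets $B(Q_2)$ and $B(Q_4)$. Apply Lemma~\ref{lem:return}(a) with $G=\pm\lambda^{-12}=\pm(3/2)^6$. The new heights have modulus between $1$ and $22$. So iterates of the good curve contain an $\eps$-curve rotated by $\pi/2$ and another rotated by $-\pi/2$. By Lemma~\ref{lem:return}(c), these two together meet $B(Q_1)$, $B(Q_3)$ and the sets belonging to all four half-axes. Pull these points back, using Lemma~\ref{lem:return}(b).

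\emph{Step 2: a good curve returns twice.} The conclusion of Lemma~\ref{lem:words} is open in $Y_0$. So $[1/2,1]$ is covered by finitely many compact intervals, on each of which one fixed pair of words works. Only finitely many letters occur. All intermediate heights stay in a compact subset of $\mathbb R\setminus\{0\}$, and all final heights stay in a compact subset of $(1/2,1)$.

Apply Lemma~\ref{lem:return} along these words, and now fix $\ell$ large. We obtain constants $\Theta>2$ and $d_0>0$ with the following property. Every good curve has two subarcs, at $s$-distance at least $d_0$, each of which is mapped onto a good curve by an iterate of $N$ followed by a symmetry. These maps are local diffeomorphisms along the subarcs. They expand $s$-distances by factors between $2$ and $\Theta$.

\emph{Step 3: a Cantor set on each good curve.} Repeating Step 2 gives $2^i$ disjoint arcs in generation $i$. Their diameters tend to $0$, and by Step 1 each of them meets all eight closed sets. So every nested sequence of arcs shrinks to a point of $\mathcal W_0$.

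These points are coded by binary sequences. If two codes agree in exactly their first $i$ places, the points are at distance at least $d_0\Theta^{-i}$. Reading the code as a binary expansion therefore maps these points onto $[0,1]$, with H\"older exponent $\delta=\log2/\log\Theta>0$. Hence every good curve meets $\mathcal W_0$ in a set of dimension at least $\delta$.

\emph{Step 4: slicing.} We use Marstrand's slicing inequality \cite[Chapter 7]{Falconer}. It states that, for a Borel set $\mathcal E\subset\mathbb R^2$, almost every line $t=\text{const}$ meets $\mathcal E$ in a set of dimension at most $\max(0,\dim_H\mathcal E-1)$. Let $\mathcal E$ be the part of $\mathcal W_0$ in the rectangle $|s-s_0|\le\eps^{3/4}$, $\eps/2\le t\le\eps$. Each segment $t=\text{const}$ of this rectangle is a good curve. Therefore $\dim_H\mathcal E\ge1+\delta$.

Finally, pull $\mathcal E$ back by $\Phi$ and multiply $\sigma$ by powers of $2/3$. This gives diffeomorphic copies of $\mathcal E$ in $\mathcal W_0$, arbitrarily near $P_0$. Their preimages under \eqref{eq:far} are copies arbitrarily far away.
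\end{proof}

\subsection{Non-existence of Wada basin boundary}

We return to the coordinates $(x,y)$. Recall that $x_F$ is the unique zero of $\Omega_{yy}(x,0)$ with $x>1$.

\begin{theorem}\label{thm:wada}
Let $0<\mu<1/4$.
\begin{enumerate}
\item[(a)] There are $r_*,\theta_*>0$ such that $B(L_1)$ contains the whole sector $r\ge r_*$, $|\theta|\le\theta_*$. The rotated sectors lie in $B(L_2)$, $B(L_3)$ and $B(L_4)$.
\item[(b)] There are an analytic arc $\Sigma$ ending at $(x_F,0)$ and an open set $O\supset\Sigma$ such that $O\setminus\Sigma$ has two components. One lies in $B(L_2)$ and the other in $B(L_4)$. Every point of $\Sigma$ is on the boundary of these two basins and of no other.
\end{enumerate}
In particular, the basins do not have the Wada property. They are partially Wada.
\end{theorem}

\begin{proof}
(a) Measure $\vartheta$ from the positive $x$-axis, and take $\sigma_0>0$ small. By Lemma~\ref{lem:axisdyn}, the compact segment $\frac23\sigma_0\le\sigma\le\sigma_0$, $\vartheta=0$ lies in the open set $B(L_1)$. So does the set $\frac23\sigma_0\le\sigma\le\sigma_0$, $|\vartheta|\le2\theta_*$, for some $\theta_*>0$.

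By Lemma~\ref{lem:polar}, every point with $0<\sigma\le\sigma_0$ and $|\vartheta|\le2\theta_*$ has an iterate in this set. By \eqref{eq:far}, $N$ sends the sector $r\ge r_*$, $|\theta|\le\theta_*$ to such points when $r_*$ is large. The other three sectors follow by symmetry.

(b) By Lemma~\ref{lem:axis}(a),(d), $(x_F,0)$ is a focal point. Use the coordinates $(y,\xi)$ of Lemma~\ref{lem:focal}, which are analytic for $y\ne0$. For small $\eta>0$ put
\[
O=\{0<y<\eta,\ |\xi|<\eta\},\qquad \Sigma=O\cap\{\xi=0\}.
\]
On $O\setminus\Sigma$ we have $N=(\psi,1)/\xi$ with $\psi=O(\eta)$. So $|N|\ge1/\eta$, and $N$ makes an angle $O(\eta)$ with the positive $y$-axis if $\xi>0$, and with the negative $y$-axis if $\xi<0$.

By (a), for small $\eta$ the half $\xi>0$ lies in $B(L_2)$ and the half $\xi<0$ lies in $B(L_4)$. The points of $\Sigma$ belong to no basin, since $\det H=0$ there. Thus $O$ meets no third basin, and each point of $\Sigma$ is a limit of both halves.

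Wada points exist by Theorem~\ref{thm:fractal}, so the basins are partially Wada.
\end{proof}

\section{Concluding remarks}

We have studied the N-R BoA of the R6BP over the whole range $0<\mu<1/4$. The proofs do not use the number of libration points, and they include the values of $\mu$ at which that number changes. The results can be summarised as follows.

\begin{itemize}
\item The basin boundary is fractal for every $\mu$. Its Hausdorff dimension, and hence its box dimension, exceeds one in every window around the central primary. This proves the fractality inferred in \cite{KIU} from the boundary basin entropy.

\item The dimension exceeds one already for the set where at least eight basins meet.

\item The Wada property fails for every $\mu$, contrary to the conclusion of \cite{KIU}. A two-colour interface ends at the point $(x_F,0)$, which is given by the single equation $\Omega_{yy}(x_F,0)=0$ with $x_F>1$.

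\item Repeated magnification of one window cannot establish the Wada property. Around a point of $\mathcal W$ every magnification shows at least eight colours, whereas around a point of $\Sigma$ only two remain.

\item Each of $B(L_1),\dots,B(L_4)$ contains a full sector at infinity, in which the outcome of the iteration is completely predictable. The basins $B(Q_1),\dots,B(Q_4)$ are unbounded as well, since their closures contain the unbounded set $\mathcal W_0$.
\end{itemize}

Some questions remain open. Our lower bound for the dimension depends on $\mu$ and is not explicit. We have not shown that all the basins, rather than eight of them, meet at a common point. Nor have we decided whether the two-colour arcs are dense in the boundary.

\begin{thebibliography}{99}

\bibitem{ACLPR} Arustamyan, N., Cox, C., Lundberg, E., Perry, S., Rosen, Z., 2021. On the number of equilibria balancing Newtonian point masses with a central force. arXiv:2106.11416.

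\bibitem{BGM} Bischi, G.-I., Gardini, L., Mira, C., 1999. Plane maps with denominator. I. Some generic properties. Int. J. Bifurcation and Chaos 9, 119--153.

\bibitem{BD} Bonatti, C., D\'iaz, L.J., 1996. Persistent nonhyperbolic transitive diffeomorphisms. Ann. of Math. 143, 357--396.

\bibitem{Daza15} Daza, A., Wagemakers, A., Sanju\'an, M.A.F., Yorke, J.A., 2015. Testing for basins of Wada. Sci. Rep. 5, 16579.

\bibitem{Daza16} Daza, A., Wagemakers, A., Georgeot, B., Gu\'ery-Odelin, D., Sanju\'an, M.A.F., 2016. Basin entropy: a new tool to analyze uncertainty in dynamical systems. Sci. Rep. 6, 31416.

\bibitem{Daza18} Daza, A., Wagemakers, A., Sanju\'an, M.A.F., 2018. Ascertaining when a basin is Wada: the merging method. Sci. Rep. 8, 9954.

\bibitem{DeLeo} De Leo, R., 2018. ``Simple dynamics'' conjectures for some real Newton maps on the plane. arXiv:1812.00270.

\bibitem{Falconer} Falconer, K., 2003. Fractal Geometry: Mathematical Foundations and Applications, 2nd ed. Wiley.

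\bibitem{IU} Idrisi, M.J., Ullah, M.S., 2020. Central-body square configuration of restricted six-body problem. New Astronomy, article 101381.

\bibitem{Kalv} Kalvouridis, T.J., 1999. A planar case of the $n+1$ body problem: the `ring' problem. Astrophys. Space Sci. 260, 309--325.

\bibitem{KY} Kennedy, J., Yorke, J.A., 1991. Basins of Wada. Physica D 51, 213--225.

\bibitem{KIU} Kumar, V., Idrisi, M.J., Ullah, M.S., 2020. Unpredictable basin boundaries in restricted six-body problem with square configuration. arXiv:2005.04893.

\bibitem{Milnor} Milnor, J., 2006. Dynamics in One Complex Variable, 3rd ed. Princeton University Press.

\bibitem{Reddien} Reddien, G.W., 1978. On Newton's method for singular problems. SIAM J. Numer. Anal. 15, 993--996.

\bibitem{Suraj} Suraj, M.S., Sachan, P., Zotos, E.E., Mittal, A., Aggarwal, R., 2019. On the fractal basins of convergence of the libration points in the axisymmetric five-body problem: the convex configuration. Int. J. Non-Linear Mech. 109, 80--106.

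\bibitem{ZS} Zotos, E.E., Suraj, M.S., 2018. Basins of attraction of equilibrium points in the planar circular restricted five-body problem. arXiv:1801.01378.

\end{thebibliography}
\end{document}
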